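\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}{\bf \thesection. #1}.}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}

\begin{document}
\title{\bf Entire Functions with Integer Derivatives on a Geometric Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gel'fond's problem asks how slowly a transcendental entire function can grow if it takes integer values, together with its first $s-1$ derivatives, at the points $1,q,q^2,\dots$, where $q$ is an integer with $|q|>1$. We prove that the exact growth constant is $s/4$, for every $s$, provided that the same derivatives are rational at $q^{-1},q^{-2},\dots$. No bound is imposed on the denominators. We have not removed this proviso. Without it we show that any exception below $s/4$ solves a linear $q$-difference equation which is singular on the progression. The method also gives an irrationality theorem for entire solutions of Poincar\'e systems at every nonsingular rational point.
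\end{abstract}

\bigskip
{\bf Running title}: Integer Derivatives on a Progression.

{\it Key words and phrases}. Integer-valued entire functions, Gel'fond's theorem, $q$-difference equations, interpolation determinants, irrationality.

\sect{Introduction}
An entire function which is integer-valued on a geometric progression is either a polynomial or grows at a definite rate. Let $q$ be an integer with $|q|>1$. All logarithms in this paper are taken to the base $|q|$, and for an entire function $f$ we put
\begin{equation}
\mu(f,x):=\log\max_{|z|=|q|^x}|f(z)|,\qquad
\gamma(f):=\limsup_{x\to\infty}\frac{\mu(f,x)}{x^2}.
\end{equation}
In 1933 Gel'fond \cite{Ge1} proved that $f$ is a polynomial if $\gamma(f)<1/4$ and $f(q^n)\in\Z$ for $n\ge0$, and that $1/4$ is best possible. Later \cite{Ge2} he considered, for a positive integer $s$, the condition
\begin{equation}\label{I}
f^{(j)}(q^n)\in\Z,\qquad 0\le j<s,\quad n\ge0.
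\end{equation}
The problem is to find the constant which replaces $1/4$. Admissible constants and related results were given by Bundschuh and Shiokawa \cite{Bu:Sh}, B\'ezivin \cite{Be1} and Welter \cite{We}. As far as we know these papers do not determine the best constant for any $s>1$.

We shall find it for all $s$ in the class of functions which also satisfy
\begin{equation}\label{R}
f^{(j)}(q^{-n})\in\Q,\qquad 0\le j<s,\quad n\ge1.
\end{equation}
Condition (\ref{R}) is purely qualitative, and every polynomial satisfying (\ref{I}) satisfies it.

\begin{thm}\label{main}
If an entire function $f$ satisfies (\ref{I}) and (\ref{R}), and $\gamma(f)<s/4$, then $f$ is a polynomial.
\end{thm}

We have not been able to prove this without (\ref{R}), so we fall short of a solution of the unrestricted problem. What our method gives in that case is stated in Corollary \ref{exc}.

The plan is to use the two halves of the progression for different purposes. The forward half forces $f$ to satisfy a linear $q$-difference equation. The equation then bounds the denominators in (\ref{R}), so that the backward half can be added to the interpolation nodes. If the coefficients of the equation must have high degree, the denominators are large, but for the same reason many of the functions $z^if(q^mz)$ are linearly independent. It turns out that the second effect is the stronger one.

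We first record that the constant cannot be increased. The construction is the usual one by rounding in a Newton series.

\begin{pro}\label{sharp}
There are uncountably many transcendental entire functions which satisfy (\ref{I}), (\ref{R}) and $\gamma(f)\le s/4$.
\end{pro}

\noindent{\bf Proof}. List the numbers $1,q,q^2,\dots$, each of them $s$ times, and for $k\ge1$ insert $s$ copies of $q^{-k}$ after the copies of $q^{2^k}$. Call the resulting sequence $w_0,w_1,\dots$, and set
\[
\pi_t(z)=\prod_{k<t}(z-w_k),\qquad f(z)=\sum_{t=0}^\infty c_t\pi_t(z).
\]
If $w_t$ occurs $j$ times among $w_0,\dots,w_{t-1}$ then
\begin{equation}\label{tri}
f^{(j)}(w_t)=\sum_{k\le t}c_k\pi_k^{(j)}(w_t),\qquad \pi_t^{(j)}(w_t)\ne0.
\end{equation}
We choose rational numbers $c_t$ successively. At an inserted node take $c_t=0$. If $w_t=q^n$, $n\ge0$, choose $c_t$ so that (\ref{tri}) is an integer and $0<|c_t\pi_t^{(j)}(w_t)|\le1$. There are at least two such choices.

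In the latter case $t=sn+O(\log(n+2))$ and $|\pi_t^{(j)}(w_t)|\ge(|q|^n/2)^{t-j}$. Hence for $|z|\le|q|^x$, $x\ge2$,
\[
\log|c_t\pi_t(z)|\le\sum_{k<t}\bigl(\max(x,\log|w_k|)-n\bigr)+O(n+1).
\]
For $n\le x$ the sum is $t(x-n)\le sx^2/4+O(x\log x)$. For $n>x$ it is at most $-s\lfloor n-x\rfloor^2/2$, so these terms of the series add up to at most $|q|^{O(x)}$. Thus $f$ is entire and $\gamma(f)\le s/4$, while (\ref{I}) and (\ref{R}) follow from (\ref{tri}). The $c_t$ are the divided differences of $f$. Therefore $f$ is not a polynomial, and different choices give different functions. \quad$\Box$

\medskip
We need a little notation. The {\it jet} of an entire function $g$ at $q^n$ is
\begin{equation}
J_ng:=g(q^n(1+u))\bmod u^s,\qquad n\in\Z.
\end{equation}
We call a jet integral, or rational, if its $s$ coefficients are. Clearly
\begin{equation}\label{shift}
J_n\bigl(z^if(q^mz)\bigr)=q^{ni}(1+u)^iJ_{n+m}f.
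\end{equation}
Instead of (\ref{I}) we only use that for some positive integers $a,b$
\begin{equation}\label{II}
ab^nJ_nf\ \mbox{ is integral for all } n\ge0.
\end{equation}
Condition (\ref{I}) gives this with $a=(s-1)!$ and $b=1$.

In Section 2 we set up an interpolation determinant in the sense of Laurent \cite{La}. Its rows are selected by the jumps of a filtration, as in Bost's method of slopes \cite{Bos}, so that it is nonzero by construction. In Section 3 we use it to produce the $q$-difference equation. The principle that arithmetic conditions together with slow growth force a linear functional equation is familiar from Perelli and Zannier \cite{Pe:Za} and from the holonomy bounds of Calegari, Dimitrov and Tang \cite{Ca:Di:Ta}. Section 4 contains the main step and completes the proof of Theorem \ref{main}. The determinants used there are related to the Hankel determinants of B\'ezivin \cite{Be2} and of Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{Kr}, where the powers of $q$ are also tracked. In Section 5 we discuss the unrestricted problem and derive the irrationality theorem.

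\sect{The Interpolation Determinant}
Here we fix integers $N\ge0$ and $b\ge1$. For $t=0,1,\dots$ put
\begin{equation}
n(t)=\lfloor t/s\rfloor-N,\qquad j(t)=t-s\lfloor t/s\rfloor,\qquad z_t=q^{n(t)}.
\end{equation}
Thus $\{z_t\}$ is the progression which starts at $q^{-N}$, with each node taken $s$ times. Let $\lambda_t(g)$ be the coefficient of $u^{j(t)}$ in $J_{n(t)}g$. We also use the divided differences
\begin{equation}\label{dd}
g[t]=\frac1{2\pi i}\oint\frac{g(z)\,dz}{\omega_{t+1}(z)},\qquad
\omega_t(z)=\prod_{k<t}(z-z_k),
\end{equation}
where the contour encloses $z_0,\dots,z_t$. Newton's formula says that $g-\sum_{k\le t}g[k]\,\omega_k$ is divisible by $\omega_{t+1}$. Therefore
\begin{equation}\label{newton}
\lambda_t(g)=\sum_{k\le t}\lambda_t(\omega_k)\,g[k],
\end{equation}
and the last coefficient satisfies
\begin{equation}\label{lead}
\lambda_t(\omega_t)=z_t^{j(t)}\prod_{k<t,\ z_k\ne z_t}(z_t-z_k),\qquad
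0<|\lambda_t(\omega_t)|\le(2|z_t|)^t.
\end{equation}
The entries of our determinant will be
\begin{equation}
E_t(g):=b^t\,\lambda_t(\omega_t)\,g[t].
\end{equation}
If $x\ge n(t)+1$ and $|z|=|q|^x$ then $|z-z_k|\ge|z|/2$ for $k\le t$. We integrate over this circle in (\ref{dd}), use $\log2\le1$, and obtain with $\beta:=2+\log b$
\begin{equation}\label{est}
\log|E_t(g)|\le\mu(g,x)+t\,(t/s-N-x+\beta)+1,\qquad x\ge t/s-N+1.
\end{equation}

A nonzero entire function $g$ with $\lambda_t(g)=0$ for all $t$ has zeros of order at least $s$ at $1,q,q^2,\dots$, so Jensen's formula gives $\mu(g,x)\ge sx^2/2-O(x)$. In other words
\begin{equation}\label{jensen}
\gamma(g)<s/2\ \mbox{ and }\ \lambda_t(g)=0\mbox{ for all }t\quad\mbox{imply}\quad g=0.
\end{equation}

\begin{lem}\label{det}
Let $g_0,\dots,g_{K-1}$ be linearly independent entire functions with $\gamma(g_k)<s/2$. There are integers $0\le t_0<t_1<\dots<t_{K-1}$ with the following properties.

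(i) $\Delta:=\det\bigl(E_{t_c}(g_k)\bigr)_{0\le c,k<K}$ is not zero.

(ii) Let $A_n(u)$, $n\ge-N$, be polynomials, and let $e_t(g)$ be the coefficient of $u^{j(t)}$ in $b^tA_{n(t)}J_{n(t)}g$. Then
\begin{equation}\label{clear}
\det\bigl(e_{t_c}(g_k)\bigr)=\Delta\prod_{c<K}A_{n(t_c)}(0).
\end{equation}

(iii) If the span of the $g_k$ contains the polynomials of degree less than $B$, then $t_c=c$ for $c<B$.
\end{lem}

\noindent{\bf Proof}. Restrict all functionals to the span $V$ of the $g_k$, and let $U_t$ be the space spanned by $\lambda_0,\dots,\lambda_{t-1}$. By (\ref{jensen}) the $U_t$ exhaust the dual of $V$. Let $t_0<\dots<t_{K-1}$ be the indices $t$ with $\lambda_t\notin U_t$. Then $\det(\lambda_{t_c}(g_k))\ne0$, and $U_{t_c}$ is spanned by $\lambda_{t_0},\dots,\lambda_{t_{c-1}}$.

By (\ref{newton}) and (\ref{lead}) the functionals $g\mapsto g[k]$, $k<t$, also span $U_t$. Hence
\[
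E_t\equiv b^t\lambda_t,\qquad e_t\equiv b^tA_{n(t)}(0)\,\lambda_t\pmod{U_t},
\]
and (i) and (ii) follow by row operations. For (iii) observe that $\omega_t$ is annihilated by $\lambda_0,\dots,\lambda_{t-1}$ but not by $\lambda_t$. \quad$\Box$

\medskip
We have no upper bound for the $t_c$. The estimates below are arranged so that only $t_c\ge c$ is needed.

\sect{The Forward Progression}
In this section we take $N=0$ and make no use of (\ref{R}).

\begin{thm}\label{hol}
Let $f$ be an entire function which satisfies (\ref{II}) and $\gamma(f)<s/4$. Then the functions $z^if(q^mz)$, $i,m\ge0$, are linearly dependent.
\end{thm}

\noindent{\bf Proof}. Suppose they are independent. Multiplying $f$ by $a$ we may assume $a=1$. Choose $\kappa>1/s$ such that $\gamma(f)<1/(4\kappa)$, and put $\varepsilon=\kappa-1/s$. Then
\[
\mu(f,x)\le x^2/(4\kappa)+C\qquad\mbox{for all real }x.
\]
We apply Lemma \ref{det} to the $dL$ functions
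\begin{equation}\label{family}
z^if(q^mz),\qquad 0\le i<d,\quad 0\le m<L,
\end{equation}
where $d$ is fixed and $L\to\infty$. Take $A_n=b^L$. Since $0\le n(t)+m\le t+L$, the entries $e_t$ are integers by (\ref{shift}) and (\ref{II}). Thus (\ref{clear}) gives
\begin{equation}\label{low0}
\log|\Delta|\ge-dL^2\log b.
\end{equation}

Next use (\ref{est}) with $x=2\kappa t+1$. For a function $g$ in (\ref{family}) we have
\[
\mu(g,x)\le dx+(2\kappa t+L)^2/(4\kappa)+C.
\]
With constants $C_1,C_2$ independent of $t$ and $L$ it follows that
\begin{align*}
\log|E_t(g)|&\le-\varepsilon t^2+Lt+\frac{L^2}{4\kappa}+C_1(t+1)\\
&\le-\frac{\varepsilon t^2}2+\Bigl(\frac1\varepsilon+\frac1{4\kappa}\Bigr)L^2+C_2.
\end{align*}
We expand $\Delta$ and use $t_c\ge c$. The result is
\[
\log|\Delta|\le\Bigl(-\frac{\varepsilon d^3}6+\frac d\varepsilon+\frac d{4\kappa}\Bigr)L^3+O(L^2),
\]
which contradicts (\ref{low0}) if $d$ was chosen large enough. \quad$\Box$

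\medskip
Now let $f$ be any entire function with (\ref{II}) and $\gamma(f)<s/2$ for which the $z^if(q^mz)$ are linearly dependent. By (\ref{jensen}) a combination $g$ of these functions is zero exactly when all $\lambda_t(g)$ are zero. This is a linear system with rational coefficients, so dependence over ${\bf C}$ is the same as dependence over $\Q$.

Let $d=d(f)$ be the least integer for which the functions with $0\le i\le d$, $m\ge0$, are dependent. After replacing $z$ by $z$ times a power of $q$ and clearing denominators, the relation takes the form
\begin{equation}\label{eq}
\sum_{m=0}^rP_m(z)f(q^mz)=0,\qquad P_m\in\Z[z],\quad P_0\ne0,
\end{equation}
with $\deg P_m\le d$. By minimality the functions (\ref{family}) are linearly independent for this $d$ and every $L$.

If $d=0$ and $f=\sum a_kz^k$, then (\ref{eq}) reads $a_k\sum_mP_mq^{mk}=0$, so only finitely many $a_k$ are nonzero. Therefore $d\ge1$ when $f$ is transcendental.

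\sect{The Backward Progression}
We now bring in the nodes $q^{-n}$. Once an equation is available, the growth hypothesis can be relaxed to include the critical rate.

\begin{thm}\label{back}
Let $f$ be an entire function which satisfies (\ref{II}), (\ref{R}) and
\begin{equation}\label{crit}
\mu(f,x)\le\frac s4x^2+O(x),\qquad x\to\infty.
\end{equation}
If the functions $z^if(q^mz)$, $i,m\ge0$, are linearly dependent, then $f$ is a polynomial.
\end{thm}

\noindent{\bf Proof}. Suppose that $f$ is transcendental, so that $d=d(f)\ge1$. One determinant will show that $d\le s$, and another that $d>s$.

\medskip
{\it Normalization}. Put $h=\beta+2d$. By (\ref{crit}) there is a $k_0\ge0$ such that $\mu(f,x)\le s(x+k_0)^2/4+C$ for all real $x$. Replace $f(z)$ by $f(q^{-k}z)$, with an integer $k\ge k_0+h$. This does not change $d$. It preserves (\ref{R}), and because of (\ref{R}) it preserves (\ref{II}) with the same $b$ and a new $a$. Since $\mu$ is nondecreasing we now have
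\begin{equation}\label{norm}
\mu(f,x)\le\frac s4(x-h)^2+C\qquad\mbox{for all real }x.
\end{equation}

Let (\ref{eq}) be an equation for the new $f$ with $\deg P_m\le d$, and choose $n_0\ge0$ so that $P_0(q^n)\ne0$ for $n<-n_0$. After multiplying $f$ by a positive integer we may assume that $a=1$ and that $J_nf$ is integral for $-n_0\le n\le r$. This changes only $C$ in (\ref{norm}).

\medskip
{\it Denominators}. For $n<0$ the polynomials
\[
Q_{m,n}(u):=q^{-dn}P_m(q^n(1+u))
\]
have integer coefficients, and (\ref{eq}) becomes
\begin{equation}\label{rec}
Q_{0,n}J_nf=-\sum_{m=1}^rQ_{m,n}J_{n+m}f.
\end{equation}
Set $D_n=1$ for $n\ge-n_0$ and $D_n=Q_{0,n}D_{n+1}$ for $n<-n_0$. Descending induction on $n$ in (\ref{rec}) shows that $D_nJ_lf$ is integral for $n\le l\le r$. Together with (\ref{II}) this gives that
\begin{equation}\label{integral}
b^{\max(l,0)}D_nJ_lf\ \mbox{ is integral whenever }l\ge n.
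\end{equation}
The numbers $D_n(0)$ are nonzero integers. Since $\log|Q_{0,n}(0)|\le d|n|+O(1)$, we have $\log|D_n(0)|\le dn^2/2+O(|n|)$ for $n<0$. In Lemma \ref{det} each node carries at most $s$ rows, hence
\begin{equation}\label{cost}
\sum_c\log|D_{n(t_c)}(0)|\le\frac{sdN^3}6+O(N^2).
\end{equation}

\medskip
{\it The first determinant}. Take $N=L$ and apply Lemma \ref{det} to the independent functions (\ref{family}), with $A_n=q^{dL}b^LD_n$. By (\ref{shift}) and (\ref{integral}) the entries $e_t$ are integers. Thus (\ref{clear}) and (\ref{cost}) imply
\begin{equation}\label{low1}
\log|\Delta|\ge-\frac{sdL^3}6-O(L^2).
\end{equation}

For $g=z^if(q^mz)$ we use (\ref{est}) with $x=2t/s-m+h$, which is allowed because $m<L$. By (\ref{norm})
\[
\mu(g,x)=ix+\mu(f,x+m)\le d(2t+h)+t^2/s+C.
\]
When this is inserted in (\ref{est}) the terms in $t^2$ cancel, and the choice of $h$ leaves
\[
\log|E_t(g)|\le-(L-m)\,t+O(1),
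\]
uniformly in $t$ and $L$. As $L-m>0$ we may replace $t_c$ by $c$. Each of the weights $L-m$ occurs $d$ times, so the rearrangement inequality gives
\begin{equation}\label{up1}
\log|\Delta|\le-\sum_{c<dL}c\,\bigl(L-\lfloor c/d\rfloor\bigr)+O(L^2)
=-\frac{d^2L^3}6+O(L^2).
\end{equation}
Letting $L\to\infty$ in (\ref{low1}) and (\ref{up1}) we find
\begin{equation}\label{dles}
d\le s.
\end{equation}

\medskip
{\it The second determinant}. Take $N=4L$ and apply Lemma \ref{det} to
\begin{equation}\label{family2}
z^i\quad(0\le i<3sL),\qquad z^if(z)\quad(0\le i<2sL).
\end{equation}
These $5sL$ functions are independent because $f$ is transcendental. By part (iii) of the lemma $t_c=c$ for $c<3sL$. Since $z^i[t]=0$ for $t>i$ and $z^t[t]=1$, the matrix is block triangular and $\Delta=\Delta_1\Delta_2$, where
\[
\Delta_1=\prod_{t<3sL}b^t\lambda_t(\omega_t),\qquad
\Delta_2=\det\bigl(E_{t_{3sL+c}}(z^if)\bigr)_{0\le c,i<2sL}.
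\]
By (\ref{lead})
\[
\log|\Delta_1|\le s^2L^3\int_0^3y(y-4)\,dy+O(L^2)=-9s^2L^3+O(L^2).
\]
In $\Delta_2$ we use (\ref{est}) with $x=2(t-i)/s+h$, which is allowed because $2i/s<4L$. Now $\mu(z^if,x)\le ix+(t-i)^2/s+C$, and since $h\ge\beta$ we get
\[
\log|E_t(z^if)|\le-(4L-2i/s)\,t-i^2/s+O(L),
\]
uniformly in $t$. The weights $4L-2i/s$ are positive, so we may again lower the row indices and rearrange. Therefore
\begin{align*}
\log|\Delta_2|&\le-\sum_{i<2sL}\bigl((4L-2i/s)(3sL+i)+i^2/s\bigr)+O(L^2)\\
&=-s^2L^3\int_0^2(12-2y-y^2)\,dy+O(L^2)\\
&=-\frac{52}3s^2L^3+O(L^2).
\end{align*}
Adding the two estimates we obtain
\begin{equation}\label{up2}
\log|\Delta|\le-\frac{79}3s^2L^3+O(L^2).
\end{equation}

For the lower bound take $A_n=D_n$. By (\ref{shift}) and (\ref{integral}) both $e_t(z^i)$ and $e_t(z^if)$ are integers times $q^{i\,n(t)}$. The left-hand side of (\ref{clear}) is thus a nonzero integer times $q^v$, where $v$ is the least value of $\sum_ci_c\,n(t_c)$ over all orderings $\{i_c\}$ of the exponents in (\ref{family2}).

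We have $i_c\ge0$ and $n(t_c)\ge c/s-4L-1$. The resulting lower bound for $v$ is smallest when the $i_c$ are in decreasing order. In that order $i_c=3sL-c+O(1)$ for $c<sL$, and $i_c=(5sL-c)/2+O(1)$ for $c\ge sL$. Hence
\begin{align*}
v&\ge-s^2L^3\Bigl(\int_0^1(3-y)(4-y)\,dy+\frac12\int_1^5(5-y)(4-y)\,dy\Bigr)-O(L^2)\\
&=-\Bigl(\frac{53}6+\frac{20}3\Bigr)s^2L^3-O(L^2).
\end{align*}
Now (\ref{clear}) and (\ref{cost}), with $N=4L$, give
\begin{equation}\label{low2}
\log|\Delta|\ge-\Bigl(\frac{31}2s^2+\frac{32}3sd\Bigr)L^3-O(L^2).
\end{equation}
Comparing (\ref{up2}) and (\ref{low2}) as $L\to\infty$ we get $158s\le93s+64d$, that is $d\ge65s/64$. This contradicts (\ref{dles}). \quad$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}}. Condition (\ref{I}) implies (\ref{II}), and $\gamma(f)<s/4$ implies (\ref{crit}). Theorem \ref{hol} supplies the linear dependence required in Theorem \ref{back}. \quad$\Box$

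\medskip
In particular the functions in Proposition \ref{sharp} have $\gamma(f)=s/4$.

\sect{The Singular and Nonsingular Equations}
We first say what remains true if (\ref{R}) is dropped.

\begin{cor}\label{exc}
Suppose that a transcendental entire function $f$ satisfies (\ref{I}) and $\gamma(f)<s/4$. Then $f$ satisfies an equation of the form (\ref{eq}). In every such equation $P_0$ vanishes at one of the points $q^{-n}$, $n\ge1$. Furthermore $J_{-n}f$ fails to be rational for infinitely many $n\ge1$.
\end{cor}

\noindent{\bf Proof}. The equation was found in Section 3. If $P_0(q^{-n})\ne0$ for all $n\ge1$, then the equation gives (\ref{R}) by descending induction, contrary to Theorem \ref{main}. If $J_{-n}f$ is rational for all $n>k$, then $f(z)\prod_{n=1}^k(q^nz-1)^s$ contradicts Theorem \ref{main}. \quad$\Box$

\medskip
At the critical rate singular equations do occur. Let $s=1$ and
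\begin{equation}
G(z)=\sum_{k=0}^\infty\prod_{i=0}^{k-1}\frac{q^{-i}z-1}{q^{i+1}-1}.
\end{equation}
A termwise estimate gives $\mu(G,x)\le x^2/4+O(x)$. The value $G(q^n)$ is the sum of the Gaussian binomial coefficients of order $n$, hence an integer. The recurrence for these sums \cite{Go:Ro} and (\ref{jensen}) give
\begin{equation}
G(q^2z)=2G(qz)+(qz-1)G(z).
\end{equation}
This equation says nothing about
\[
G(1/q)=\sum_{k=0}^\infty(-1)^kq^{-k(k+1)/2},
\]
and Theorem \ref{back} shows, as is well known, that this number is irrational. Thus (\ref{R}) cannot be omitted from Theorem \ref{back}. We know of no such example below the critical rate.

For a nonsingular equation (\ref{R}) follows from the rationality of the jets at a single point, and Theorem \ref{back} becomes an irrationality theorem. Iterating a functional equation towards the origin is a standard device in this subject, see \cite{Am:Ma:Va} for a Siegel--Shidlovskii theory of such systems. In the next result nothing is assumed about the Taylor coefficients, and the number of derivatives does not depend on the size of the system.

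\begin{cor}\label{poin}
Let $A(z)$ be an $r\times r$ matrix of polynomials over $\Q$ of degree at most $\ell$, $\ell\ge1$. Let $F=(F_1,\dots,F_r)^T$ be a vector of entire functions, not all polynomials, with
\begin{equation}\label{system}
F(qz)=A(z)F(z).
\end{equation}
If $\alpha\ne0$ is rational and $\det A(\alpha q^{-n})\ne0$ for $n\ge1$, then the numbers
\[
F_k^{(j)}(\alpha),\qquad 1\le k\le r,\quad 0\le j<2\ell,
\]
span a vector space of dimension at least two over $\Q$.
\end{cor}

\noindent{\bf Proof}. Replacing $F(z)$ by $F(\alpha z)$ we may assume $\alpha=1$. Put $s=2\ell$. If the assertion fails, we can multiply $F$ by a nonzero constant so that all the $J_0F_k$ are rational. By (\ref{system})
\[
J_{n+1}F=A(q^n(1+u))\,J_nF.
\]
Read forwards, this gives (\ref{II}) for every component, with $b$ a common denominator of the coefficients of $A$. Read backwards, it gives (\ref{R}).

Equation (\ref{system}) also shows that $\max_k\mu(F_k,x)$ increases by at most $\ell x+O(1)$ between $x$ and $x+1$, so (\ref{crit}) holds. Finally the $r+1$ functions $F_k(q^mz)$, $0\le m\le r$, lie in the span of $F_1,\dots,F_r$ over $\Q(z)$, so they are dependent over $\Q[z]$. By Theorem \ref{back} every $F_k$ is a polynomial, which is a contradiction. \quad$\Box$

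\medskip
The simplest case is $F(z)=\prod_{n\ge1}(1-z/q^n)$, with $A(z)=1-z$. Here Corollary \ref{poin} says that
\begin{equation}
-\frac{F'(\alpha)}{F(\alpha)}=\sum_{n=1}^\infty\frac1{q^n-\alpha}
\end{equation}
is irrational for every rational $\alpha\ne0,q,q^2,\dots$, which is a theorem of P.~Borwein \cite{Bor}.

\end{document}
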